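\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem*{edm}{Edmonds' theorem}
\newcommand{\Z}{\mathbf Z}
\newcommand{\Q}{\mathbf Q}
\newcommand{\CP}{\mathbf{C}P^2}
\newcommand{\CPb}{\overline{\mathbf{C}P}{}^2}
\newcommand{\leg}[2]{\bigl(\tfrac{#1}{#2}\bigr)}
\DeclareMathOperator{\ks}{ks}

\title{A short proof of Edmonds' embedding theorem\\ for homology lens spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Edmonds proved that every homology lens space embeds locally flatly in
$\#_2(\CP\#\CPb)$, in $\#_4 S^2\times S^2$ and in $\#_8\CP$. We give a shorter
proof, in which one explicit $4\times4$ matrix replaces the blow-up and
blow-down arguments and the three-square theorem. The proof gives seven copies
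of $\CP$ instead of eight. With one further result that Edmonds also uses, it
gives six.
\end{abstract}

\section{Introduction}

A \emph{homology lens space} is a closed connected $3$-manifold $M$ with
$H_1(M)\cong\Z/p$ for some $p\ge1$. Such a manifold is orientable. Throughout,
$4$-manifolds are topological and embeddings are locally flat.

\begin{edm}[{\cite[Theorems 1.1 and 1.2]{E}}]
Every homology lens space bounds a compact simply connected $4$-manifold with
$b_2\le2$, and embeds in $\#_2(\CP\#\CPb)$, in $\#_4S^2\times S^2$ and in
$\#_8\CP$.
\end{edm}

\paragraph{Previous work.}
Edmonds uses Dirichlet's theorem on primes to present the linking form of $M$
by a $2\times2$ matrix of uncontrolled signature. To make it even, he stabilizes
and blows down a characteristic vector. To make it positive definite, he
separates three cases by signature, constructs non-characteristic vectors of
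square $-1$ using the three-square theorem, and blows up as many as six times
and down twice. This gives rank at most $6$. He then applies the realization
theorem of Boyer \cite{B} and Stong \cite{St}, including its control of the
Kirby--Siebenmann invariant, and Freedman's classification.

Later papers, which show that the smooth analogues fail, quote the theorem with
the same bounds \cite{AGL,AP,GK}, and I know of no other proof of it. For odd $p$,
Golla and Kegel \cite[\S2]{GK} show that the $2\times2$ matrix can be chosen
definite. Related algebraic results are Nikulin's existence criterion for
lattices \cite{N}, which rests on the theory of genera, and Zhu's explicit
lattices for indecomposable finite quadratic modules \cite{Z}. We use none of
these. Edmonds leaves open whether $8$ is sharp, noting that some lens spaces
need $5$ copies of $\CP$ \cite{EL}.

\paragraph{What is new.}
We prove the following. It contains Edmonds' theorem, since an embedding
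survives a connected sum made away from its image.

\begin{thm}\label{main}
Let $M$ be a homology lens space with $|H_1(M)|=p$.
\begin{enumerate}
\item[(i)] $M$ bounds a compact simply connected definite $4$-manifold with
$b_2=2$, and embeds in $\#_2(\CP\#\CPb)$.
\item[(ii)] $M$ embeds in $\#_4S^2\times S^2$, and in $\#_3S^2\times S^2$ if $p$
is even.
\item[(iii)] $M$ embeds in $\#_7\CP$.
\end{enumerate}
\end{thm}

The new ingredient is the matrix \eqref{T} below. Its leading principal minors
are prescribed, so definiteness, parity and the linking form can all be read
off. It supplies both the even presentation and a positive definite presentation
of rank $4$. No blow-ups, blow-downs or characteristic vectors occur. In place of
the three-square theorem we use only quadratic reciprocity, which is one
ingredient of that theorem's usual proof. We also do not assume the Boyer--Stong
theorem. We prove the easy case that we need, and Theorem~\ref{main} does not
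need its Kirby--Siebenmann refinement. Section~\ref{six} shows that the
refinement lowers $7$ to $6$.

\paragraph{Results used.}
Besides basic algebraic topology, Theorem~\ref{main} uses only the following.
\begin{description}
\item[(D)] \emph{Dirichlet's theorem} \cite[Ch.~16]{IR}. Every residue class
prime to its modulus contains infinitely many primes.
\item[(R)] \emph{Quadratic reciprocity, in Euler's form} \cite[Ch.~5]{IR}. If
$a>0$ and $r,r'$ are odd primes not dividing $a$ with $r'\equiv\pm r\pmod{4a}$,
then $\leg ar=\leg a{r'}$. Also $\leg{-1}r=1$ exactly when $r\equiv1\pmod 4$, and
$\leg2r=1$ exactly when $r\equiv\pm1\pmod8$.
\item[(U)] \emph{Unimodular forms.} An indefinite one is determined by its rank,
signature and parity \cite[Ch.~II]{MH}. A positive definite one of rank at most
$7$ is diagonalizable over $\Z$ \cite[Ch.~16]{CS}.
\item[(F)] \emph{Freedman's theorems} \cite{F}, \cite[\S\S9.3, 10.1, 10.2]{FQ}.
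Every integral homology $3$-sphere bounds a compact contractible $4$-manifold. A
closed oriented simply connected $4$-manifold is determined up to homeomorphism
by its intersection form and its Kirby--Siebenmann invariant $\ks\in\Z/2$. There
is such a manifold $*\CP$ with form $\langle1\rangle$ and $\ks=1$. The invariant
$\ks$ vanishes on smooth manifolds and is additive under connected sum and under
gluing along boundaries.
\end{description}

\section{Two matrices}\label{alg}

Let $p\ge1$ and $\gcd(p,q)=1$. Let $S$ be a symmetric integer $n\times n$ matrix
with leading principal minors $D_1,\dots,D_n$, and put $D_0=1$. Say that $S$
\emph{presents} $q/p$ if
\[
|D_n|=p\qquad\text{and}\qquad D_{n-1}/D_n\equiv q/p\pmod{\Z}.
\]
This depends only on $q$ modulo $p$. Note that $D_{n-1}/D_n$ is the last diagonal
entry of $S^{-1}$. Recall that $S$ is positive definite if all the $D_k$ are
positive. It is \emph{even} if all its diagonal entries are even, and \emph{odd}
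otherwise.

Suppose that integers $e\ne0$ and $f$ and an odd prime $r$ satisfy
\begin{equation}\label{cond}
r\equiv-f\pmod e\qquad\text{and}\qquad \leg{-2e}{r}=1 .
\end{equation}
Choose $b$ with $(2b)^2\equiv-2e\pmod r$, so that $r$ divides $e+2b^2$. Then
\begin{equation}\label{T}
T=\begin{pmatrix}
2&1&0&0\\[2pt]
1&\dfrac{r+1}{2}&b&0\\[6pt]
0&b&\dfrac{e+2b^2}{r}&1\\[6pt]
0&0&1&\dfrac{f+r}{e}
\end{pmatrix}
\end{equation}
is an integer matrix. By the recurrence
$D_k=T_{kk}D_{k-1}-T_{k-1,k}^2D_{k-2}$, its leading principal minors are
\[
2,\quad r,\quad e,\quad f .
\]
Tridiagonal presentations of linking forms are classical (compare \cite{W}).
Using an auxiliary prime to complete a matrix of given determinant goes back to
Dirichlet's proof of the three-square theorem.

\begin{prop}\label{matrices}
Let $p\ge1$ and $\gcd(p,q)=1$.
\begin{enumerate}
\item[(a)] One of $\pm q/p$ is presented by an odd positive definite matrix of
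rank $2$.
\item[(b)] $q/p$ is presented by an odd positive definite matrix of rank $4$.
\item[(c)] One of $\pm q/p$ is presented by an even matrix, of rank $4$ if $p$ is
odd and of rank $3$ if $p$ is even.
\end{enumerate}
\end{prop}

\begin{proof}
Adding a multiple of $p$, we may assume that $q$ is positive and odd. All the
primes below exist by (D).

(a) Take primes $r_\pm\equiv\pm q\pmod{4p}$. By (R), the symbol $\leg{p}{\cdot}$
takes equal values at $r_+$ and $r_-$, while $\leg{-1}{\cdot}$ takes opposite
values. So $-p$ is a square modulo one of these primes, say $r$. Write
$p=rc-b^2$. The matrix
$\left(\begin{smallmatrix}r&b\\b&c\end{smallmatrix}\right)$ is odd and has minors
$r,p$, with $r\equiv\pm q\pmod p$.

(b) Put $(e,f)=(q,p)$. For $j=1,5$, take a prime $r_j$ with
$r_j\equiv-f\pmod e$ and $r_j\equiv j\pmod 8$. This is possible because $e$ is odd
and prime to $f$. Then $r_1\equiv r_5\pmod{4e}$. By (R), the symbol
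$\leg{-e}{\cdot}$ takes equal values at $r_1$ and $r_5$, while $\leg{2}{\cdot}$
takes opposite values. So one of these primes, say $r$, satisfies \eqref{cond}.
Now $T$ has the positive minors $2,r,q,p$ and the odd diagonal entry $(r+1)/2$.

(c) If $p$ is odd, replace $q$ by $q+p$. Now exactly one of $p,q$ is even; call it
$m$. Let $f$ be the other one, with its sign changed if necessary so that
$f\equiv1\pmod4$. Take a prime $r\equiv-f\pmod{2m}$. Since $4$ divides $2m$, we
have $r\equiv3\pmod4$ and $\leg{-1}r=-1$. Hence \eqref{cond} holds for one choice
of $e=\pm m$. (This use of a prime congruent to $3$ modulo $4$ is borrowed from
\cite[Theorem 3.2]{E}.) The matrix $T$ is even, because
\[
4\mid r+1,\qquad 2r\mid e+2b^2,\qquad 2e\mid f+r .
\]
If $p$ is odd, then $|f|=p$ and $T$ presents $e/f=\pm q/p$. If $p$ is even, then
$|e|=p$ and the upper left $3\times3$ block of $T$ presents
$r/e\equiv-f/e=\pm q/p$.
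\end{proof}

Part (c) also bypasses a slip in the arXiv version of
\cite[Proposition 5.1]{E}. There the characteristic vectors of the hyperbolic
plane are said to have squares $4k\ell$, whereas their squares are $8k\ell$.

\section{From matrices to manifolds}

Orient $M$ and choose a generator $g$ of $H_1(M)\cong\Z/p$. Disjoint oriented
knots in $M$ have rational linking numbers. Modulo $\Z$, these define the
nonsingular linking form $\lambda$ on $H_1(M)$. So $\lambda(g,g)=q/p$ with
$\gcd(p,q)=1$, and we say that $M$ \emph{has linking form} $q/p$. Then $-M$ has
linking form $-q/p$.

The next lemma is a special case of the theorem of Boyer and Stong. Its proof is
a direct version of the argument sketched in \cite[\S2.4]{E}, following
\cite[\S8]{B}.

\begin{lem}\label{fill}
If $M$ has linking form $q/p$ and $S$ presents $q/p$, then $-M$ bounds a compact
oriented simply connected $4$-manifold $U$ with intersection form $S$.
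\end{lem}

\begin{proof}
The group $A=\Z^n/S\Z^n$ has order $p$ and carries the pairing
$x^{t}S^{-1}y\in\Q/\Z$. The last standard basis vector has self-pairing $q/p$,
which has order $p$, so this vector generates $A$. Sending it to $g$ identifies
$A$ and its pairing with $(H_1(M),\lambda)$.

Represent the $n$ standard basis vectors by disjoint framed oriented knots
$K_1,\dots,K_n$ in $M$. Their rational linking matrix, with the framings on the
diagonal, differs from $S^{-1}$ by a symmetric integer matrix. Band-summing $K_i$
with a meridian of $K_j$ changes their linking number by $\pm1$, and preserves all
homology classes and the linking numbers of all other pairs. Twisting a framing
changes one diagonal entry by $\pm1$. So we may arrange that the linking matrix
equals $S^{-1}$.

Attach $2$-handles to $M\times[0,1]$ along this link in $M\times\{1\}$. The result
is a cobordism $W$ with $\partial W=-M\sqcup\Sigma$. Since $H_2(M)=0$, the exact
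sequence of $(W,M)$ reads
\[
0\to H_2(W)\to\Z^n\to A\to H_1(W)\to0,
\]
where $\Z^n\to A$ is the quotient map. Thus $H_1(W)=0$ and $H_2(W)=S\Z^n$. A class
$x\in S\Z^n$ is represented by the handle cores with multiplicities $x_i$, capped
off by a $2$-chain in $M$. As for links in $S^3$, the intersection number
$x\cdot y$ is therefore the linking number of $\sum x_iK_i$ with the push-off of
$\sum y_jK_j$, which is $x^tS^{-1}y$. In the basis given by the columns of $S$,
the intersection form of $W$ is $S^tS^{-1}S=S$.

Since $H_1(W)=0$, duality and the exact sequence of $(W,\partial W)$ give
\[
H_1(M)\oplus H_1(\Sigma)\cong\operatorname{coker}S .
\]
Both $H_1(M)$ and $\operatorname{coker}S$ have order $p$, so $\Sigma$ is an
integral homology sphere. By (F) it bounds a compact contractible manifold
$\Delta$. Put $U=W\cup_\Sigma\Delta$. By Mayer--Vietoris, $U$ has the same
intersection form as $W$. Turning the handles upside down shows that $U$ is
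$\Delta$ with $2$-handles attached, so $U$ is simply connected.
\end{proof}

\section{Proof of Theorem \ref{main}}

Suppose that $U$ and $V$ are compact, oriented and simply connected, with
$\partial U=-M$ and $\partial V=M$. Then $X=U\cup_MV$ is closed and simply
connected. The submanifold $M$ is bicollared, hence locally flat. Since $M$ is a
rational homology sphere, the rational intersection form of $X$ is the orthogonal
sum of those of $U$ and $V$.

\paragraph{Parts (i) and (ii).}
Let $S$ be the matrix from Proposition~\ref{matrices}(a) or (c), and let $n$ be
its rank. After orienting $M$ suitably, Lemma~\ref{fill} gives a manifold $U$ with
form $S$. In case (a), this is the bounding manifold claimed in (i).

The double $X=U\cup_M(-U)$ has $b_2=2n$, signature $0$ and $\ks=2\ks(U)=0$. Its
form has the same parity as $S$. To see this, let $\tau$ be the reflection
exchanging the two halves. By the exact sequence of $(X,U)$, the group $H_2(X)$ is
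generated by $H_2(U)$ and the classes $z-\tau z$, where $z$ is a relative
$2$-cycle of $(-U,M)$. The latter classes have square zero, because $\tau$ negates
them and reverses the orientation of $X$.

By (U) and (F), $X$ is $\#_n(\CP\#\CPb)$ if $S$ is odd and $\#_nS^2\times S^2$ if
$S$ is even. This proves (i) and (ii).

\paragraph{Part (iii).}
Orient $M$ so that the matrix from Proposition~\ref{matrices}(a) presents its
linking form $q/p$. Lemma~\ref{fill} gives a positive definite $U$ with
$\partial U=-M$ and $b_2(U)=2$. Applying Proposition~\ref{matrices}(b) to $-q/p$
and Lemma~\ref{fill} to $-M$ gives a positive definite $V$ with $\partial V=M$ and
$b_2(V)=4$. So $X=U\cup_MV$ is positive definite with $b_2=6$, and by (U) its form
is $6\langle1\rangle$.

Away from $M$, take the connected sum of $X$ with $\CP$ if $\ks(X)=0$, and with
$*\CP$ if $\ks(X)=1$. The result contains $M$, has form $7\langle1\rangle$ and has
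$\ks=0$. By (F) it is $\#_7\CP$. \qed

\section{Addendum: six copies suffice}\label{six}

This section is not needed for Edmonds' theorem. It uses one more result of Boyer
\cite{B} and Stong \cite{St}, on which Edmonds' bound of $8$ also relies
\cite[Remark 2.3]{E}: \emph{if a compact oriented simply connected $4$-manifold
with connected boundary has odd intersection form, then there is another with the
same boundary, the same form and the opposite Kirby--Siebenmann invariant.}

\begin{cor}
Every homology lens space embeds in $\#_6\CP$. If its linking form is $q/p$ with
$p$ odd or $q\equiv\pm1\pmod p$, then it embeds in $\#_5\CP$.
\end{cor}

The bound $6$ is new, to my knowledge. The second sentence is asserted in the
introduction of \cite{E}.

\begin{proof}
In the proof of (iii), the form of $V$ is odd. So we may choose $V$ with
$\ks(X)=0$, and then $X=\#_6\CP$ by (F).

For the second sentence it suffices to lower one of the two ranks by one, keeping
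the form of $V$ odd. If $q\equiv\pm1$, orient $M$ so that $q\equiv1$ and build $U$
from the $1\times1$ matrix $(p)$. If $p$ is odd, choose $r$ as in the proof of
Proposition~\ref{matrices}(b), but with $(e,f)=(p,q)$. The upper left $3\times3$
block of $T$ is then odd and has minors $2,r,p$, with $r\equiv-q\pmod p$. So it is
positive definite and presents $-q/p$, and we build $V$ from it.
\end{proof}

\begin{thebibliography}{AGL}\small

\bibitem[AGL]{AGL} P.~Aceto, M.~Golla and K.~Larson, \emph{Embedding 3-manifolds
in spin 4-manifolds}, J. Topol. \textbf{10} (2017); arXiv:1607.06388.

\bibitem[AP]{AP} P.~Aceto and J.~Park, \emph{Embedding lens spaces in definite
4-manifolds}, arXiv:1903.01260.

\bibitem[B]{B} S.~Boyer, \emph{Realization of simply-connected 4-manifolds with a
given boundary}, Comment. Math. Helv. \textbf{68} (1993), 20--47.

\bibitem[CS]{CS} J.~H.~Conway and N.~J.~A.~Sloane, \emph{Sphere Packings, Lattices
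and Groups}, 3rd ed., Springer, 1999.

\bibitem[E]{E} A.~L.~Edmonds, \emph{Homology lens spaces in topological
4-manifolds}, Illinois J. Math. \textbf{49} (2005), 827--837. Numbering refers to
arXiv:math/0112245.

\bibitem[EL]{EL} A.~L.~Edmonds and C.~Livingston, \emph{Embedding punctured lens
spaces in four-manifolds}, Comment. Math. Helv. \textbf{71} (1996), 169--191.

\bibitem[F]{F} M.~H.~Freedman, \emph{The topology of four-dimensional manifolds},
J. Differential Geom. \textbf{17} (1982), 357--453.

\bibitem[FQ]{FQ} M.~H.~Freedman and F.~Quinn, \emph{Topology of 4-Manifolds},
Princeton University Press, 1990.

\bibitem[GK]{GK} M.~Golla and M.~Kegel, \emph{Lens spaces that cannot be obtained
by two integral surgeries}, arXiv:2610.16431.

\bibitem[IR]{IR} K.~Ireland and M.~Rosen, \emph{A Classical Introduction to Modern
Number Theory}, 2nd ed., Springer, 1990.

\bibitem[MH]{MH} J.~Milnor and D.~Husemoller, \emph{Symmetric Bilinear Forms},
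Springer, 1973.

\bibitem[N]{N} V.~V.~Nikulin, \emph{Integral symmetric bilinear forms and some of
their applications}, Math. USSR-Izv. \textbf{14} (1980), 103--167.

\bibitem[St]{St} R.~Stong, \emph{Simply-connected 4-manifolds with a given
boundary}, Topology Appl. \textbf{52} (1993), 161--167.

\bibitem[W]{W} C.~T.~C.~Wall, \emph{Quadratic forms on finite groups, and related
topics}, Topology \textbf{2} (1963), 281--298.

\bibitem[Z]{Z} X.-J.~Zhu, \emph{Finite quadratic modules and lattices},
arXiv:2110.06783.

\end{thebibliography}
\end{document}
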